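# Affine pavings of equivariant Hilbert schemes of points of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every finite subgroup $\Gamma$ of $\mathrm{GL}(2,\mathbb C)$, the Hilbert scheme of $\Gamma$-invariant subschemes of $\mathbb C^2$ of given finite length is paved by affine spaces. Decompositions into affine spaces were known for abelian and binary dihedral groups. Our method also covers the three exceptional types, and so gives pavings of the corresponding Nakajima quiver varieties of types $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$. An invariant ideal is encoded by a word whose letters are fractional ideals on a union of lines. The ideals with a given word are then recovered by successive extensions.

**Contents.** 1. Introduction. 2. Background material. 3. Invariant ideals as words. 4. The icosahedral case. Appendix A. Proof of Proposition 4.5.

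## 1. Introduction

A finite group $\Gamma\subset\mathrm{GL}(2,\mathbb C)$ acts on the smooth variety $\operatorname{Hilb}^n(\mathbb C^2)$. The fixed locus $\operatorname{Hilb}^n(\mathbb C^2)^\Gamma$ is again smooth, and parameterizes the $\Gamma$-invariant ideals of colength $n$ in $\mathbb C[x,y]$. We show that it always has an *affine paving*. This means a finite partition into locally closed subvarieties isomorphic to affine spaces, which can be ordered so that every initial union is closed.

### 1.1. Motivations and earlier work

Ellingsrud and Strømme [ES] paved $\operatorname{Hilb}^n(\mathbb C^2)$ using a torus action with isolated fixed points. Their argument applies whenever $\Gamma$ is abelian. A nonabelian $\Gamma$ commutes only with the scalars, whose fixed loci can have positive dimension.

For $\Gamma\subset\mathrm{SL}(2,\mathbb C)$, the components of $\operatorname{Hilb}^n(\mathbb C^2)^\Gamma$ are quiver varieties of affine ADE type [N3]. Nakajima proved that their integral homology is torsion-free, vanishes in odd degrees and is spanned by algebraic cycles [N2, §7]. These are the properties that a paving would explain.

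Gyenge, Némethi and Szendrői [GNS] constructed decompositions into affine spaces in types A and D, indexed by Young walls. To our knowledge, the existence of such decompositions has remained open in type E, although Young wall models for the crystals of types $E_6^{(1)}$ and $E_7^{(1)}$ are now available [La]. For recent work on other aspects of Hilbert schemes of quotient surfaces and orbifolds, see [CY, Ga].

### 1.2. Contents of the paper

Our main result is the following.

**Theorem.** *Let $\Gamma\subset\mathrm{GL}(2,\mathbb C)$ be finite and let $n\ge0$. Then $\operatorname{Hilb}^n(\mathbb C^2)^\Gamma$ has an affine paving. So do its subvarieties of homogeneous ideals and of subschemes supported at the origin.*

Corollary 3.2 extends this to framed sheaves of any rank, when $\Gamma$ acts on the framing by a sum of characters.

The problem reduces to homogeneous ideals $I$. Let $f=0$ be a suitable orbit of lines. In Section 3 we attach to $I$ the images $J_k$ of the ideals $(I:f^k)$ in $\mathbb C[x,y]/(f)$. The sequences that occur are characterized by one condition on consecutive terms, and the ideals with a given sequence form an affine space. Except in the icosahedral case the $J_k$ have no moduli, and the theorem follows.

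In the icosahedral case some $J_k$ move in a projective line. The two neighbours of such a term may exclude two different points of that line, which produces a factor $\mathbb C^*$. In Section 4 we restore one of the missing points by gluing in ideals with a different sequence. Appendix A shows that the resulting strata can be suitably ordered.

Several ingredients have precedents. For $f=y$, the sequence $(J_k)$ is the classical staircase of an ideal [Br, Ia]. Paving by means of exact sequences whose extension group is one-dimensional is an idea used by Cerulli Irelli, Esposito, Franzen and Reineke for quiver Grassmannians [CEFR]. Our words are analogous to the paths in the crystal model of [KMN].

### 1.3. Further developments

One may ask for affine pavings of all smooth projective quiver varieties over their affine quotients. We do not settle this broader question. Framings by irreducible representations of dimension greater than one already lead to larger extension groups than those treated here.

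## 2. Background material

Varieties are reduced and defined over $\mathbb C$. An *affine bundle* is a torsor under a vector bundle. Over an affine space it is trivial, by the Quillen–Suslin theorem [Qu]. Hence an affine bundle over a paved variety is paved.

We use the Białynicki-Birula decomposition [BB1, BB2] in the following form. Let $\mathbb C^*$ act on a smooth quasi-projective variety $M$. The points having a limit as $t\to0$ are partitioned into the attracting sets of the fixed components. These sets are locally closed, and can be ordered so that initial unions are closed in their total union. Each is a locally trivial fibration over its fixed component, with fibre a representation having positive weights.

Over an affine base such a fibration is isomorphic to a vector bundle: choose a graded splitting of $\mathcal I\to\mathcal I/\mathcal I^2$, where $\mathcal I$ is the ideal of the zero section. Thus a paving of $M^{\mathbb C^*}$ induces pavings of the loci with a limit at $0$ and with a limit at $\infty$.

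Let $R=\mathbb C[x,y]$ and $G=\mathbb C^*\cdot\Gamma$. Then $G=\mathbb C^*\cdot\tilde\Gamma$, where $\tilde\Gamma=G\cap\mathrm{SL}(2,\mathbb C)$ is finite. All modules are $G$-equivariant $R$-modules, and in particular are graded. A finitely generated module with no nonzero submodule of finite length has an equivariant free resolution of length at most one.

Choose a line in $\mathbb C^2$ whose stabilizer in $\tilde\Gamma$ has maximal order. Let $f=0$ be the reduced equation of its orbit, which consists of $d$ lines. Put
$$A=R/(f),\qquad T_m=H^0\big(\mathbb C^2\setminus0,\ \mathcal O/(f^m)\big),\qquad K=T_1=\prod_{\text{lines}}\mathbb C[t,t^{-1}].$$
We have $K^G=\mathbb C$. For a module $N$, we write $f^mN$ for its twist by the character of $f^m$. If $N\subset R$ or $N\subset T_{n-m}$, this is the evident submodule of $R$ or $T_n$.

Let $\varpi$ be the Poincaré residue of $dx\wedge dy/f$. It generates the dualizing module of $A$. Define $\omega\in K$ by requiring $\omega\varpi=dt/t$ on each line. Then $\omega$ is a $G$-semi-invariant unit of degree $d-2$. The pairing
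$$\langle u,v\rangle=\sum_{\text{lines}}\operatorname{Res}_0(uv\varpi)$$
is perfect between the graded pieces of $K$ of degrees $n$ and $d-2-n$. Rosenlicht's description of the dualizing module [Se, Ch. IV] says that $A^\perp=A$. Therefore every graded $A$-submodule $J\subset K$ satisfies
$$J^\perp=(A:J)=\{u\in K: uJ\subset A\},\qquad J^{\perp\perp}=J.\tag{2.1}$$

## 3. Invariant ideals as words

The essential statement is the following.

**Theorem 3.1.** *The variety $\operatorname{Hilb}^n(\mathbb C^2)^G$ has an affine paving.*

Let $\mathcal M(r,n)$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2$ of rank $r$ with $c_2=n$. Let $\pi$ be the projective morphism to the affine quotient of the space of ADHM data [N1]. Let $\Gamma$ act on the framing by a sum of characters.

**Corollary 3.2.** *The varieties $\mathcal M(r,n)^\Gamma$ and $\pi^{-1}(0)^\Gamma$ have affine pavings.*

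*Proof.* The fixed locus of the diagonal framing torus is the disjoint union of the products $\prod_i\operatorname{Hilb}^{n_i}(\mathbb C^2)$ with $\sum n_i=n$ [NY].

Let $t\in\mathbb C^*$ act by the scalar $t^N$ on the plane and by $(t,t^2,\dots,t^r)$ on the framing. For large $N$, its fixed locus in the smooth variety $\mathcal M(r,n)^\Gamma$ is the disjoint union of the products $\prod_i\operatorname{Hilb}^{n_i}(\mathbb C^2)^G$. For large $N$ it also contracts the affine quotient to $0$. So every point has a limit at $0$, and the points with a limit at $\infty$ are those of $\pi^{-1}(0)$. Now apply Section 2 and Theorem 3.1. ∎

The case $r=1$, together with Theorem 3.1, is the theorem of the Introduction. We turn to the proof of Theorem 3.1.

A *lattice of width* $m<\infty$ is a submodule of $T_m$ that is zero in low degrees and equals $T_m$ in high degrees. A lattice of width $\infty$ is a $G$-invariant ideal of finite colength in $R$. Lattices have projective dimension at most one. Those with a given width and $G$-character form a closed subvariety of a finite product of Grassmannians. A *variety of lattices* is a locally closed subvariety of such a space.

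Let $\Lambda$ have width greater than $m$. Its *head* of width $m$ is its image in $T_m$. The corresponding *tail* is the lattice $N$ for which $f^mN$ is the kernel of $\Lambda\to T_m$. The multiplicity of each irreducible representation in the head is lower semicontinuous in $\Lambda$. On the locally closed set where the head has a given character, head and tail are morphisms.

The $f$-adic filtration induces on $\Lambda$ graded pieces $f^kJ_k(\Lambda)$, with $J_k(\Lambda)\subset K$. The *word* of $\Lambda$ is
$$X_0X_1X_2\cdots,\qquad X_k=\omega^kJ_k(\Lambda).$$
We call lattices of width one *letters*. Passing to a tail deletes the first $m$ letters and multiplies the others by $\omega^{-m}$. We leave this common factor implicit. A word is *admissible* if $X_{k+1}\not\subset X_k$ for every $k$.

**Lemma 3.3.** *Let $J,J'$ be letters and let $N$ be a module.*

*(i) There is a natural isomorphism $\operatorname{Ext}^1_R(J,fN)\simeq(A:J)\otimes_RN$.*

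*(ii) One has $1\in(A:J)J'$ if and only if $\omega J'\not\subset J$.*

*Proof.* Since $f$ kills $J$, the sequence $0\to fR\to R\to A\to0$ gives
$$\operatorname{Ext}^1_R(J,fR)=\operatorname{Hom}_R(J,A)=(A:J).$$
This implies (i), because $J$ has projective dimension one.

The functional $u\mapsto\langle u,\omega\rangle$ is a nonzero multiple of the equivariant projection $K\to K^G=\mathbb C$. Thus $1\in(A:J)J'$ exactly when $\langle(A:J),\omega J'\rangle\ne0$. Now (ii) follows from (2.1). ∎

**Proposition 3.4.** *Let $J$ be a letter and $Z$ a variety of lattices of finite width $n$. A lattice with head $J$ and tail $N\in Z$ exists if and only if $\omega J_0(N)\not\subset J$. If this holds throughout $Z$, these lattices form an affine bundle over $Z$, modelled on the spaces $\operatorname{Hom}_R(J,fT_n/fN)^G$.*

*Proof.* Put $W=fT_n/fN$. The lattices in question correspond to the equivariant lifts of $J\subset K$ in the sequence
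$$0\to W\to T_{n+1}/fN\to K\to0.$$
By Lemma 3.3(i), the obstruction lies in
$$\operatorname{Ext}^1_R(J,W)^G=\big(K/(A:J)J_0(N)\big)^G.$$
It is the class of $1$, because away from the origin the extension $T_{n+1}$ is induced by $0\to fR\to R\to A\to0$. Hence a lift exists exactly when this Ext group vanishes. By Lemma 3.3(ii), this is the stated condition.

If the group vanishes throughout $Z$, a free resolution of $J$ describes the lifts as the solutions of a linear system on $Z$ with surjective linear part. They therefore form an affine bundle. ∎

Applying this to subquotients of width two shows that the word of every lattice is admissible.

For ideals we also need heads of greater width. Let $U_m$ be the group of $G$-invariant elements of $T_m$ that are congruent to $1$ modulo $f$. It acts on lattices of width $m$ and preserves their words. The group $U_1$ is trivial.

**Proposition 3.5.** *Let $H$ be a $U_m$-stable variety of lattices of width $m$ which is a principal $U_m$-bundle over a variety $H/U_m$. Let $Z$ be a variety of ideals, and put*
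$$B=\{(\Lambda,N)\in H\times Z:\ \omega J_0(N)\not\subset J_{m-1}(\Lambda)\}.$$
*Then $B$ is open, and the variety $Y$ of ideals with head in $H$ and tail in $Z$ is an affine bundle over $B/U_m$.*

*Proof.* For $(\Lambda,N)\in H\times Z$ we have $\operatorname{Hom}_R(\Lambda,N)=\operatorname{Ext}^2_R(\Lambda,N)=0$. So the spaces $\operatorname{Ext}^1_R(\Lambda,f^mN)^G$ form a $U_m$-equivariant vector bundle $\mathcal E$, compatibly with base change.

Consider an extension
$$e:\qquad0\to f^mN\to E\to\Lambda\to0.$$
Define $\iota:E\to N$ by $f^mv=f^m\iota(v)$, where the right side is read in the submodule $f^mN$. On that submodule $\iota$ is the inclusion into $N$. The induced map $\Lambda\to R/(f^m)\subset T_m$ is multiplication by some $u(e)\in T_m^G$. Let $\lambda(e)\in K^G=\mathbb C$ be the reduction of $u(e)$ modulo $f$. This defines a $U_m$-invariant linear form $\lambda$ on $\mathcal E$.

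Put $J=J_{m-1}(\Lambda)$. The form $\lambda$ factors through restriction to the submodule $f^{m-1}J\subset\Lambda$. This restriction is surjective on $\operatorname{Ext}^1$, because the quotient has projective dimension at most one. On $\operatorname{Ext}^1_R(J,fN)^G$, the form is induced by the product $(A:J)\otimes N\to K$. By Lemma 3.3, $B$ is therefore the locus where $\lambda\ne0$. It is open, and $\tilde B=\{\lambda=1\}$ is an affine bundle over it.

For $e\in\tilde B$ we have $u(e)\in U_m$. It follows that $\iota$ is injective, and that $\iota(E)$ is an ideal of finite colength with head $u(e)\Lambda$ and tail $N$. This gives a morphism $\tilde B\to Y\times U_m$.

Conversely, a pair $(I,u)$ determines the extension of the head of $I$ by its tail, which we pull back by multiplication by $u$. This also works in families, and gives the inverse morphism. Hence $Y=\tilde B/U_m$, and the affine bundle $\tilde B\to B$ descends to $Y\to B/U_m$. ∎

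*Proof of Theorem 3.1 when $\tilde\Gamma$ is not binary icosahedral.* Each graded piece of $K$ is induced from a character of the stabilizer $C\subset\tilde\Gamma$ of our line. We claim that these pieces are multiplicity free.

In the cyclic and binary dihedral cases, $C$ has index at most two and the claim is clear. In the other two cases it suffices, by Frobenius reciprocity, to check that irreducible representations restrict to $C$ without multiplicities.

- In the tetrahedral case $|C|=6$. The irreducibles are twists by characters of $\operatorname{Sym}^j\mathbb C^2$ with $j\le2$. The weights $j,j-2,\dots,-j$ are distinct modulo $6$.
- In the octahedral case $|C|=8$, and the same argument handles the twists of $\operatorname{Sym}^j\mathbb C^2$ with $j\le3$. The remaining irreducible is the two-dimensional representation of $S_3$. A generator of $C$ acts on it as a transposition.

A letter is thus determined by its $G$-character. By Proposition 3.5 with $m=1$, and induction on the colength, the ideals with a given word form a locally closed affine space. Only finitely many words occur in each colength. The multiplicities in the heads are semicontinuous and determine the word, so these affine spaces can be ordered as required. ∎

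## 4. The icosahedral case

From now on $\tilde\Gamma$ is binary icosahedral. Then $|C|=10$, and $f$ and $\omega$ are $\tilde\Gamma$-invariant, of degrees $12$ and $10$.

### 4.1. The letters

We name the irreducible representations by their dimensions. The McKay graph has centre $c=6$ and three arms, which read outwards are
$$(5,4,3,2,1),\qquad(4',2'),\qquad(3').$$
For an arm $a$, we write $a_1,\dots,a_{r_a}$ for its vertices and put $a_0=c$.

The unprimed representations are symmetric powers of $\mathbb C^2$. On $C$, the representations $2'$, $3'$, $4'$ have weights $\{\pm3\}$, $\{0,\pm4\}$, $\{\pm2,\pm4\}$. So the degree $n$ part of $K$ decomposes as follows.

| $n \bmod 10$ | $0$ | $\pm1$ | $\pm2$ | $\pm3$ | $\pm4$ | $5$ |
|---|---|---|---|---|---|---|
| summands | $1,3,5,3'$ | $2,4,6$ | $3,5,4'$ | $4,6,2'$ | $5,4',3'$ | $6,6$ |

Let $K(\rho,n)$ be the multiplicity space of $\rho$ in degree $n$. We call the nonzero ones *boxes*. Multiplication by linear forms gives maps $K(\rho,n)\to K(\rho',n+1)$ for adjacent vertices $\rho\sim\rho'$. Submodules are the collections of subspaces stable under these maps. Since $x,y$ generate the unit ideal of $K$, the Koszul complex gives exact sequences
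$$0\to K(\rho,n-1)\to\bigoplus_{\rho'\sim\rho}K(\rho',n)\to K(\rho,n+1)\to0.\tag{4.1}$$
Induction from the end of each arm, using (4.1), shows that *the maps towards the centre are injective and the maps away from it are surjective*.

Fix $\delta\equiv5\pmod{10}$. The table shows that
$$K(a_t,n)=0\quad\text{for }|n-\delta|<t,\qquad\dim K(a_t,\delta\pm t)=1\qquad(1\le t\le r_a).\tag{4.2}$$
Call $K(a_t,\delta-t)$ the $t$-th *lower box* and $K(a_t,\delta+t)$ the $t$-th *upper box* of the arm $a$.

By (4.1), the image of the first lower box in the plane $K(c,\delta)$ is also the kernel of the map to the first upper box. Denote this line by $\ell_a\in\mathbb P^1=\mathbb P(K(c,\delta))$. The three lines $\ell_a$ are distinct. Indeed, the unique relation among them comes from $K(c,\delta-2)$, which surjects onto each first lower box.

A letter is *critical*, of degree $\delta$, if it meets $K(c,\delta)$ in a line. We define two kinds of critical letters.

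- For $y\in\mathbb P^1$, the letter $X(y)$ consists of $y$ and all boxes of degree greater than $\delta$.
- For $0\le i,j\le r_a$, the letter $[i,j]=[i,j]_a$ is obtained from $X(\ell_a)$ by adding the first $i$ lower boxes of $a$ and removing its first $j$ upper boxes.

They are submodules by (4.2). Note that $[0,0]_a=X(\ell_a)$.

**Lemma 4.1.** *A critical letter has a unique degree $\delta$, and is of the form $X(y)$ or $[i,j]_a$. A letter meeting $K(c,\delta)$ in zero is zero in all degrees $\le\delta$. Letters other than the $X(y)$ are determined by their characters.*

*Proof.* A nonzero element of $K(c,n)$ generates all of $K(c,n+2)$. If $K(c,n)$ is a line, this follows from outward surjectivity and (4.1). Otherwise the element survives in some arm, and $K(c,n+2)$ is a line. This proves that $\delta$ is unique.

By inward injectivity and (4.2), a box of degree less than $\delta$ is either a lower box or injects into some $K(c,n)$ with $n<\delta$. In the first case it generates $\ell_a$. In the second it generates all of $K(c,\delta)$. This proves the second assertion, and describes a critical letter in degrees below $\delta$.

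By outward surjectivity and (4.2), a line $y\subset K(c,\delta)$ generates every box of higher degree, except for the upper boxes of $a$ when $y=\ell_a$. This completes the classification. A noncritical letter meets every box in zero or in the whole box, which gives the last assertion. ∎

### 4.2. Blocks

A *block* $\beta$ is one of the following families of words $\beta(y)$, indexed by $y\in\mathbb P^1$. All letters of a block have the same critical degree.

- The block of *length* $0$ is $\beta(y)=X(y)$.
- A block of length $l\ge1$ is given by an arm $a$ and integers $r_a\ge i_l\ge\dots\ge i_1\ge l$. Its words are
$$\begin{aligned}
\beta(y)&=[i_l,l-1]\cdots[i_2,1]\,[i_1,0]\,X(y)\qquad(y\ne\ell_a),\\
\beta(\ell_a)&=[i_l,l]\cdots[i_2,2]\,[i_1,1]\,[l,0].
\end{aligned}\tag{4.3}$$

The first expression in (4.3) is inadmissible at $y=\ell_a$. The next result shows that the second is its correct replacement.

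By the table, $f^kK$ has a nonzero $G$-invariant exactly when $5\mid k$. Hence $U_m$ is trivial for $m\le5$, and $U_6=\{1+sf^5\omega^{-6}\}\simeq\mathbb G_a$. Blocks have length at most $5$.

**Proposition 4.2.** *Let $\beta$ be a block of length $l$. The lattices of width $l+1$ whose word is some $\beta(y)$ form a variety of lattices $H_\beta$. It is a principal $U_{l+1}$-bundle over a variety $H_\beta/U_{l+1}$, and $y:H_\beta/U_{l+1}\to\mathbb P^1$ is a composite of affine bundles.*

*Proof.* The case $l=0$ is clear. For $l\ge1$, let $\beta'$ be the block of length $l-1$ given by $i_{l-1},\dots,i_1$. Let $H^-$ consist of the lattices with word $[i_l,l]\,\beta'(y)$.

The first letter of $\beta'(y)$ contains the $l$-th upper box, so these words are admissible for every $y$. By Proposition 3.4, $H^-$ is an affine bundle over $H_{\beta'}$.

If $l=5$, the group $U_6$ acts on its fibres by translation along the homomorphism $f^5\omega^{-6}$. This homomorphism is nowhere zero, since $\omega^{-1}X_0\not\subset X_5$. So $H^-$ is a principal $U_6$-bundle over an affine bundle on $H_{\beta'}$.

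It remains to give a $U_{l+1}$-equivariant isomorphism $H^-\simeq H_\beta$ preserving $y$. Let $\sigma$ be the representation $a_l$ in degree $\delta+l$, regarded as a module killed by $(x,y)$. In the letter $X_k$ it corresponds to $K(a_l,\delta+l-2k)$. By (4.2), it occurs exactly twice in $T_{l+1}$: as the $l$-th upper box for $k=0$, and as the $l$-th lower box for $k=l$. It does not occur in any $\Lambda^-\in H^-$.

We will use two consequences of the exactness of the Koszul complex of $K$. Let $X$ be a letter and $S$ a simple module of type $(\rho,n)$.

- $\operatorname{Ext}^1_R(S,K/X)^G$ vanishes unless $X$ has a minimal generator of type $(\rho,n+2)$.
- $\operatorname{Ext}^1_R(X,S)^G$ vanishes unless $K/X$ contains the type $(\rho,n-2)$.

*Adding $\sigma$.* We show that $\sigma$ occurs exactly once in the socle of $T_{l+1}/\Lambda^-$.

Suppose $y\ne\ell_a$. The $l$-th upper box lies in the socle of $K/X_0$. An obstruction to lifting it would require a generator of type $(a_l,\delta+l-2k+2)$ in some $X_k$ with $1\le k\le l$. By (4.2) this can only be the $l$-th upper box of $X_1$. That box is not a generator: it is the image of the preceding upper box, or of $y$ if $l=1$. So it lifts. The $l$-th lower box is not in the socle of $K/X(y)$, and the lift is therefore unique. Adding it to $\Lambda^-$ gives the word $\beta(y)$.

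Suppose $y=\ell_a$. The $l$-th lower box lies in the socle of $K/X_l=K/[l-1,0]$, and adding it gives the word $\beta(\ell_a)$. Adding any other copy of $\sigma$ in the socle would give a lattice with first letters $[i_l,l-1]\,[i_{l-1},l-1]$, where $i_0=0$. This is inadmissible, so there is no other copy.

These socle components have constant dimension, so adding them is a morphism on $H^-$.

*Removing $\sigma$.* Let $\Lambda$ have word $\beta(y)$. It contains $\sigma$ once. We show that there is a nonzero module map $\Lambda\to\sigma$.

For $y\ne\ell_a$, use the quotient $[i_l,l-1]/[i_l,l]$ of $X_0$. For $y=\ell_a$, start with the quotient $[l,0]/[l-1,0]$ of $X_l$. It extends to $\Lambda$ provided that $K/X_k$ does not contain the type $(a_l,\delta+l-2k-2)$ for any $k<l$. For $k\le l-2$ this follows from (4.2). For $k=l-1$ the type is the $l$-th lower box, which belongs to $X_{l-1}$ because $i_1\ge l$.

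The kernel of $\Lambda\to\sigma$ lies in $H^-$ and is obtained by forgetting the $\sigma$-isotypic component. Forgetting that component is a morphism of products of Grassmannians. Thus $H_\beta$ is locally closed, and the two constructions are inverse isomorphisms. They are canonical, hence $U_{l+1}$-equivariant. ∎

### 4.3. The main result

We divide the word of an ideal into *items*, reading from the left. If the word begins with some $\beta(y)$, its first item is the block $\beta$. Otherwise its first item is its first letter, which we call a *single*. We remove the item and continue with the tail, stopping when the tail is $R$.

The rule is unambiguous. If two block words of different forms begin with $[i,j]$, then one continues to $[j,0]$ and the other to a letter $[i_1,0]$ with $i_1>j$.

The resulting sequence of items, with the parameters $y$ forgotten, is the *pattern* of the ideal. Let $Y_p$ be the set of ideals with pattern $p$. By Lemma 4.1, only finitely many patterns occur in each colength.

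**Lemma 4.3.** *Consider the pattern of an ideal.*

*(i) The letter preceding a block of length $l\ge1$ is never a letter $[i,l]$ with $i\ge i_l$ and with the arm and degree of that block.*

*(ii) Suppose the pattern is a single $Z$ followed by $p'$. For every word $w$ with pattern $p'$, the word $Zw$ is admissible and does not begin with a block word.*

*Proof.* (i) Such a letter is not the last letter of a block word, so it would be a single. But $[i,l]\,\beta(\ell_a)$ is inadmissible. For $y\ne\ell_a$, the word $[i,l]\,\beta(y)$ begins with a block word. This is of the first form in (4.3) and of length $l+1$ if $i_1>l$. It is of the second form and of length $l$ if $i_1=l$.

(ii) If $p'$ contains no block, then $w$ is unique. Otherwise let $\beta$ be its first block, of length $l$, and let $Z'$ be the single just before it. We may have $Z'=Z$. It suffices to show, for all $y$, that $Z'\beta(y)$ is admissible and that no block word starting at $Z$ reaches $\beta(y)$.

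Let $l=0$. Then $Z'$ is not of the form $X(y)$ or $[i,0]$ in the degree of $\beta$, since it would have started a block. By Lemma 4.1 it contains either all $X(y)$ or none. It contains none, since the pattern occurs. Also, in a block word of positive length, $X(y)$ is preceded by some $[i,0]$. This gives both assertions.

Let $l\ge1$. A letter containing $[i_l,l]$ but not $[i_l,l-1]$ is some $[i,l]$ with $i\ge i_l$. So by (i), admissibility does not depend on $y$.

Now suppose a block word contains $Z'$ and the first letter of $\beta(y)$. If $y\ne\ell_a$, then $Z'=[i,l]$ with $i\ge i_l$, contrary to (i). If $y=\ell_a$, that block has length $l'>l$ and contains $[l,0]$. This is impossible, because the letter $[i,0]$ in a block word of length $l'$ has $i\ge l'$. ∎

**Proposition 4.4.** *Each nonempty $Y_p$ is locally closed and has an affine paving.*

*Proof.* We use induction on the number of items. The empty pattern gives the point $R$. Let $p'$ be obtained from $p$ by removing its first item.

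If that item is a single, Lemma 4.3(ii) and Proposition 3.5 show that $Y_p$ is locally closed and is an affine bundle over $Y_{p'}$.

If it is a block $\beta$, of degree $\delta$, then $Y_p$ consists of the ideals with head in $H_\beta$ and tail in $Y_{p'}$. By Propositions 3.5 and 4.2, it is locally closed and is an iterated affine bundle over
$$\{(y,N)\in\mathbb P^1\times Y_{p'}:\ Z(N)\not\subset L(y)\}.\tag{4.4}$$
Here $L(y)$ is the last letter of $\beta(y)$, and $Z(N)$ is the letter that follows it. The letter $L(y)$ meets $K(c,\delta)$ in $y$ and contains all boxes of higher degree.

The dimension of $Z(N)\cap K(c,\delta)$ is constant on $Y_{p'}$. If it were $0$, the set (4.4) would be empty, by Lemma 4.1. If it is $2$, there is no condition. If it is $1$, there are three possibilities.

- The letter $Z(N)$ is constant. It excludes at most one fixed value of $y$.
- The pattern $p'$ begins with a block of length $0$, with parameter $y'$. The condition is $y\ne y'$.
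- The pattern $p'$ begins with a block of positive length. Then $Z(N)=[i,j]_{a'}$, with $a'$ and $i\ge1$ fixed. It is contained in $L(y)$ exactly when $L(y)=[l,0]_{a'}$ with $l\ge i$. Again at most one fixed value of $y$ is excluded.

Thus (4.4) is either $\mathbb P^1\times Y_{p'}$ or the complement of a section in it. The latter is an affine bundle over $Y_{p'}$. In both cases it is paved, and so is $Y_p$. ∎

**Proposition 4.5.** *The strata $Y_p$ of $\operatorname{Hilb}^n(\mathbb C^2)^G$ can be ordered so that every initial union is closed.*

This is proved in Appendix A.

*Proof of Theorem 3.1 in the icosahedral case.* Order the strata by Proposition 4.5, and pave each of them by Proposition 4.4. ∎

## Appendix A. Proof of Proposition 4.5

### A.1. A reduction

Write $Y\to Y'$ if the closure of the stratum $Y$ meets a different stratum $Y'$. We must show that this relation has no cycles.

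Suppose there is one. Choose it with $n$ minimal, and let $\Sigma$ be the union of its strata. A semicontinuous function that is constant on each of these strata is constant on $\Sigma$.

It suffices to prove that all their patterns have the same first item. The corresponding tail map is then continuous on $\Sigma$, and sends the cycle to a cycle of distinct strata in smaller colength.

### A.2. Steady boxes

Consider the multiplicity with which a given box occurs in the letter $X_k$. Call this box of $X_k$ *steady* if its multiplicity is constant on each stratum of the cycle.

By (4.3), multiplicities vary on a stratum only inside blocks of positive length. Suppose such a block has arm $a$, has length $l$, and ends at position $k$. Its varying boxes form the pairs
$$\big\{t\text{-th upper box of }X_{k-t},\quad t\text{-th lower box of }X_k\big\},\qquad1\le t\le l.\tag{A.1}$$
The total multiplicity of each pair is $1$ on that stratum.

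**Lemma A.1.** *The multiplicity of a steady box is constant on $\Sigma$. So is the total multiplicity of each pair (A.1) arising from a stratum of the cycle.*

*Proof.* Fix an irreducible representation of $G$, and list its occurrences in the successive letters. The partial sums of their multiplicities are multiplicities in heads, so they are semicontinuous.

Boxes at the central vertex are all steady. Their partial sums, and hence their multiplicities, are constant on $\Sigma$. In particular, whether $X_k$ is critical, and of which degree, does not depend on the point of $\Sigma$. So no box is upper for one stratum and lower for another, and distinct pairs (A.1) are disjoint.

By (4.2), each pair consists of consecutive occurrences of one representation. A partial sum that splits no pair is constant on each stratum, hence on $\Sigma$. Taking differences proves the lemma. ∎

### A.3. Conclusion

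If no stratum of the cycle has a block of positive length, all boxes of $X_0$ are steady. By Lemmas A.1 and 4.1, the first items then agree.

Otherwise, let $k$ be the least position at which such a block ends. Among the blocks ending at $k$, choose $\beta$ of maximal length $l$. Let $a$ be its arm and $i_l,\dots,i_1$ its integers.

For $1\le t\le l$, the lower boxes of $X_{k-t}$ and its first $t-1$ upper boxes are steady, by the minimality of $k$. Throughout $\Sigma$ we therefore have
$$X_{k-t}=[i_t,j_t]_a,\qquad j_t\ge t-1.$$
In particular, every block of positive length ending at $k$ has arm $a$. By the maximality of $l$, the lower boxes of $X_k$ other than the first $l$ on $a$ are steady, and hence absent. Let $e\le l$ be the number of lower boxes present, which may vary on $\Sigma$. Lemma A.1, applied to the pairs of $\beta$, gives
$$j_t\ge t\quad(t\le e),\qquad j_t=t-1\quad(t>e).\tag{A.2}$$

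*No block of positive length ends at $k+1$.* Suppose otherwise, and take such a block $\gamma$ of maximal length $l'$. Its letter at position $k$ has lower boxes, so its arm is $a$, and $l'\le e\le l$ on its stratum.

If the $(l'+1)$-th upper box exists, it is steady in $X_{k-l'}$, by the maximality of $l'$. It is present in the words of $\beta$, hence throughout $\Sigma$. Together with (A.2), this gives $X_{k-l'}=[i_{l'},l']$ on the stratum of $\gamma$.

This letter immediately precedes $\gamma$. The first index of the first letter of $\gamma$ is $i_{l'-1}$ if $l'>1$, and $e$ if $l'=1$. In either case it is at most $i_{l'}$. This contradicts Lemma 4.3(i).

It follows that, for $0\le t\le l$, the $(t+1)$-th upper boxes of $X_{k-t}$ are steady, and hence present whenever they exist. So $X_k$ has all its upper boxes, and $j_t\le t$. If $0<e<l$, then (A.2) gives consecutive letters $[i_{e+1},e]\,[i_e,e]$, which is inadmissible. Hence $e=0$ or $e=l$. The letters $X_{k-l}\cdots X_k$ thus form a word of $\beta$ at every point of $\Sigma$.

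If $k=l$, every pattern in the cycle begins with $\beta$.

Suppose $k>l$. A block of positive length starting at position $0$ cannot end before $k$, by the minimality of $k$. It cannot end at $k$, by the maximality of $l$, and we have excluded $k+1$. It cannot end later either, because $X_k$ would then lack an upper box. So no such block exists, all boxes of $X_0$ are steady, and the first items again agree.

By A.1, this proves the proposition. ∎

## References

[BB1] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. **98** (1973), 480–497.

[BB2] A. Białynicki-Birula, *Some properties of the decompositions of algebraic varieties determined by actions of a torus*, Bull. Acad. Polon. Sci. **24** (1976), 667–674.

[Br] J. Briançon, *Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$*, Invent. Math. **41** (1977), 45–89.

[CEFR] G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke, *Cell decompositions and algebraicity of cohomology for quiver Grassmannians*, Adv. Math. **379** (2021), 107544.

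[CY] A. Craw and R. Yamagishi, *Hilbert schemes of points on canonical surfaces*, arXiv:2607.08913.

[ES] G. Ellingsrud and S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. **87** (1987), 343–352.

[Ga] S. Gao, *Total cohomology of Hilbert schemes of orbisurfaces I: reduction to stacky loci*, arXiv:2610.15688.

[GNS] Á. Gyenge, A. Némethi and B. Szendrői, *Euler characteristics of Hilbert schemes of points on simple surface singularities*, Eur. J. Math. **4** (2018), 439–524.

[Ia] A. Iarrobino, *Punctual Hilbert schemes*, Mem. Amer. Math. Soc. **10** (1977), no. 188.

[KMN] S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, *Affine crystals and vertex models*, Internat. J. Modern Phys. A **7**, Suppl. 1A (1992), 449–484.

[La] D. Laurie, *Young wall models for the level 1 highest weight and Fock space crystals of $U_q(E_6^{(1)})$ and $U_q(E_7^{(1)})$*, arXiv preprint, 2023.

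[N1] H. Nakajima, *Lectures on Hilbert schemes of points on surfaces*, University Lecture Series 18, Amer. Math. Soc., 1999.

[N2] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. **14** (2001), 145–238.

[N3] H. Nakajima, *Geometric construction of representations of affine algebras*, Proceedings of the ICM (Beijing, 2002), Vol. I, 423–438.

[NY] H. Nakajima and K. Yoshioka, *Lectures on instanton counting*, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 31–101.

[Qu] D. Quillen, *Projective modules over polynomial rings*, Invent. Math. **36** (1976), 167–171.

[Se] J.-P. Serre, *Algebraic groups and class fields*, Graduate Texts in Mathematics 117, Springer, 1988.
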